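# Hyperkähler Metrics near Singular Fibres of Lagrangian Fibrations

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Gross and Wilson [12] built the Ricci-flat metric of a generic collapsing elliptic K3 surface, up to an exponentially small error, out of two local models. Over the smooth fibres they used the semi-flat metric, and around each nodal fibre the metric of Ooguri and Vafa [21]. Both are exact hyperkähler metrics, and both depend only on the germ of the fibration. The other Kodaira fibres were treated by Chen, Viaclovsky and Zhang [4].

In higher dimensions much is known away from the singular fibres. See [11], [23] for hyperkähler manifolds, and [2], [18] for special Lagrangian fibrations on the generic region of an arbitrary polarized maximal degeneration. At the singular fibres the first step of the programme is missing. Given a holomorphic Lagrangian fibration of dimension $2n$ over a small ball, is there a compatible hyperkähler metric around its central fibre? The work of Gaiotto, Moore and Neitzke [10] suggests that there is, once the fibres are small.

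For $n=1$ the hyperkähler condition is one Monge–Ampère equation. For $n\ge2$ it is overdetermined, and the known solutions use special features. These include compactness (Yau [24]), gauge theory (Hitchin [13]), models of Ooguri–Vafa type (Fredrickson and Zimet [8]), and the linear structure of a cotangent bundle (Feix [7], Kaledin [16]). A germ of a fibration, on the other hand, has functional moduli, and will usually have no global model.

The semi-flat metric shows how these moduli should enter. If $Z_\gamma$ and $\theta_\gamma$ are action and angle coordinates, then in the complex structure labelled by $\zeta\in{\bf C}^*$ the functions
$$\exp(Z_\gamma/\zeta+i\theta_\gamma+\zeta\bar Z_\gamma)$$
are holomorphic coordinates, for a suitable normalization. Changing the periods $Z_\gamma$ leaves the complex manifolds with $\zeta\neq0,\infty$ essentially unchanged. What changes is the way in which the fibres over $0$ and $\infty$ are attached to them.

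We show that this mechanism survives across singular fibres of every kind. The main result, Theorem 4.3, says that *a hyperkähler metric defined near a fibre persists under every small deformation of the Lagrangian fibration* in which the symplectic form stays exact and the Kähler class stays of type $(1,1)$. The fibre may be reducible and non-reduced. No completeness, symmetry or algebraicity of the base is required.

By rescaling, one then obtains metrics on germs which are not assumed close to anything. Theorem 5.2 constructs them around the most degenerate fibre of the Hilbert scheme $S^{[n]}$, for any germ $S$ of an elliptic surface with a section and a singular fibre of finite monodromy. Theorem 5.3 constructs them for fibrations depending on an arbitrary invariant holomorphic function of $n$ variables.

The proof compares two exponentials. We first extend the twistor family of the given metric over the deformation, as a formal series in $\zeta$ whose $k$-th coefficient has size at most $C^kk!$. Truncating the series solves the equations up to $O(e^{-c/|\zeta|})$. The formal solution comes with a vector field which trivializes the deformation for $\zeta\ne0$. This field has a simple pole at $\zeta=0$, with polar part tangent to the fibres. Its flow for time $t$ therefore exists uniformly in $\zeta$, and distorts lengths by at most $e^{C|t|/|\zeta|}$. For small $t$ the first exponential wins. The *exact* twistor structure, transported by the flow, then extends across $\zeta=0$ with the deformed fibration as its new central fibre.

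Essential singularities at $\zeta=0,\infty$, and connections with poles there, are central to [10]. Formal deformations of the kind used here occur in [14] and [17]. The rescaling in §5 is in the spirit of Donagi, Ein and Lazarsfeld [6].

We do not settle the existence question for all germs, since the method needs a metric on some limit of the given one. Also, the neighbourhoods obtained in §5 shrink with the size of the fibres, so they do not by themselves give a gluing theorem.

In §1 we state the problem. In §2 we introduce a complex of forms on which $\bar\partial$ can be inverted one fibre at a time. The formal solution is found in §3 and turned into a metric in §4. The applications are in §5.

## §1. Lagrangian fibrations and twistor spaces.

**Definition 1.1.** A *Lagrangian fibration* is a projective surjective map $f=(z_1,\dots,z_n)$ from a holomorphic symplectic $2n$-fold $(M,\sigma)$ to an open subset of ${\bf C}^n$, with connected fibres of pure dimension $n$, such that $\{z_i,z_j\}=0$. A Kähler form $\omega$ is *hyperkähler for $\sigma$* if $\omega,{\rm Re}\,\sigma,{\rm Im}\,\sigma$ are the three Kähler forms of a hyperkähler metric.

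**Question 1.2.** Let $\alpha$ be a Kähler form on $M$. For small $\epsilon>0$, does some neighbourhood of $f^{-1}(0)$ carry a form in the class $\epsilon[\alpha]$ which is hyperkähler for $\sigma$?

If $\omega$ is hyperkähler for $\sigma$ on $U$, put
$$\Omega(\zeta)=\sigma+2\zeta\omega-\zeta^2\bar\sigma .$$
Then $\Omega(\zeta)^{n+1}=0$. The twistor space is $Z=U\times{\bf P}^1$, with the complex structure whose $(0,1)$-vectors are the kernel of $\Omega(\zeta)\wedge d\zeta$. Its real structure is $\tau(x,\zeta)=(x,-1/\bar\zeta)$.

We use the converse, [15], Theorem 3.3. Suppose a holomorphic submersion $Z\to{\bf P}^1$ carries an ${\cal O}(2)$-valued relative symplectic form and a compatible real structure over the antipodal map. Then the real sections with normal bundle ${\cal O}(1)^{2n}$ form a hyperkähler manifold, possibly of indefinite signature. Its forms $\Omega(\zeta)$ are the pull-backs of the relative symplectic form by evaluation at $\zeta$.

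**Definition 1.3.** A *family of Lagrangian fibrations* is a projective map $f=(z,t):{\cal M}\to D$ from a complex manifold to a polydisc about $0\in{\bf C}^n\times{\bf C}$, together with a holomorphic 2-form $\sigma$ modulo $dt$. We require $t$ to be a submersion, and each of its fibres $(M_t,\sigma_t,z)$ to be a Lagrangian fibration.

Write $s=(z,t)$ and $F=f^{-1}(0)$. A smooth local trivialization of $t$ gives embeddings $j_t$ into $M_t$ of a neighbourhood of $F$ in $M_0$. The family is *exact* if $[j_t^*\sigma_t]=0$ in $H^2(F,{\bf C})$ for all small $t$.

A smooth fibre $X$ of a Lagrangian fibration is a torus. Along it,
$$\sigma\equiv\sum dz_j\wedge\phi_j\quad\hbox{modulo the }dz_i\wedge dz_j, \tag{1.1}$$
where the $\phi_j$ form a basis of holomorphic 1-forms on $X$. Up to sign, the dual basis consists of the Hamiltonian fields $X_j$ of the $z_j$.

The next lemma is Matsushita's [19]. We recall a proof valid in the local setting.

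**Lemma 1.4.** *Every scheme-theoretic fibre $X$ of a Lagrangian fibration has $h^q(X,{\cal O}_X)={n\choose q}$.*

*Proof.* Locally on the base choose a Kähler form $\kappa$. On Dolbeault representatives, $e\mapsto f_*(\sigma^q\kappa^{n-q}e)$ defines a homomorphism $R^qf_*{\cal O}_M\to\Omega^q$. By (1.1), it sends $\iota_{X_{j_1}}\kappa\wedge\dots\wedge\iota_{X_{j_q}}\kappa$ to a non-zero constant times $dz_{j_1}\wedge\dots\wedge dz_{j_q}$. So it is surjective.

The two sheaves have the same rank. Moreover $R^qf_*{\cal O}_M=R^qf_*K_M$ is torsion free, as this holds for every proper surjective map from a connected Kähler manifold [22]. Hence all the $R^qf_*{\cal O}_M$ are locally free of rank ${n\choose q}$. As $f$ is flat, they commute with base change. $\bullet$

Until the end of §4 we fix:

- an exact family ${\cal M}$;
- a closed real $(1,1)$-form $\alpha$ on ${\cal M}$;
- a form $\omega$ near $F$ in $M_0$, hyperkähler for $\sigma_0$ and cohomologous to $\alpha$.

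We shrink $D$ freely. The word *relative* means modulo $dt$.

## §2. Forms holomorphic along the base.

Choose $n+1$ sections of a relatively very ample bundle with no common zero on $F$. They give a finite map
$$\pi=(f,w):{\cal M}\to D\times{\bf P}^n .$$
Both spaces are smooth, so $\pi$ is flat and the $\pi_*\Omega^p_{\cal M}$ are vector bundles. This allows us to do analysis on ${\bf P}^n$ in place of the singular fibres.

Let ${\cal A}$ be the sheaf of smooth functions on $D\times{\bf P}^n$ which are holomorphic in $s$. Let $A^{p,q}$ be the space of germs along $\{0\}\times{\bf P}^n$ of sections of
$$\pi_*\Omega^p_{\cal M}\otimes_{\cal O}{\cal A}\otimes\Lambda^{0,q}{\bf P}^n .$$
Its elements define smooth forms near $F$, and are determined by these forms since $\pi$ is generically étale. We call such forms *admissible*. They are closed under $d$ and wedge product, and their antiholomorphic degree is at most $n$. Relative admissible forms are defined in the same way.

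Put $E^p=\pi_*\Omega^p_{\cal M}|_{s=0}$. Patching local holomorphic trivializations with a partition of unity on ${\bf P}^n$ identifies $A^{p,q}$ with germs of holomorphic maps
$$D\to C^\infty({\bf P}^n,E^p\otimes\Lambda^{0,q}).$$
In these terms,
$$\bar\partial=\bar\partial_0+\delta_s,\qquad \partial=\sum ds_j\wedge\partial_{s_j}+L_s. \tag{2.1}$$
Here $\delta_s$ and $L_s$ are differential operators on ${\bf P}^n$ of orders zero and one, holomorphic in $s$, and $\delta_0=0$.

**Lemma 2.1.** *The complex of admissible forms computes $H^*(F,{\bf C})$. The relative complex computes $H^*(F,{\bf C})\otimes{\bf C}\{t\}$, and the class of a closed relative form $b$ is $t\mapsto[j_t^*b]$.*

*Proof.* By the Dolbeault lemma with holomorphic parameters, the complex of sheaves is quasi-isomorphic to $\pi_*\Omega^\bullet_{\cal M}$, hence to $\pi_*{\bf C}$. The restrictions of its terms to $\{0\}\times{\bf P}^n$ are fine. In the relative case ${\bf C}$ is replaced by $t^{-1}{\cal O}$, whose restriction to $F$ is the constant sheaf ${\bf C}\{t\}$. The last assertion follows by evaluating a Čech representative at $t$. $\bullet$

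Fix $\ell=n+20$, and let $Y^q$ be the Hölder space $C^{\ell-q,1/2}({\bf P}^n,E^0\otimes\Lambda^{0,q})$. From now on we also allow admissible forms with Hölder coefficients.

**Lemma 2.2.** *There are bounded operators $G=G_s:Y^{q+1}\to Y^q$, holomorphic in $s$, with the following properties.*

(a) *$\bar\partial G\bar\partial=\bar\partial$ and $G\bar\partial G=G$, and $1-\bar\partial G-G\bar\partial$ has finite rank for each $s$.*

(b) *If $e\in A^{0,q}$ is $\bar\partial$-closed, and is $\bar\partial$-exact on the smooth fibres, then $e=\bar\partial Ge$.*

*Proof.* Hodge theory for $E^0$ gives the harmonic space $H$ and the homotopy $G_0=\bar\partial_0^*\Box^{-1}$. Put $G_s=G_0(1+\delta_sG_0)^{-1}$. The homological perturbation lemma [5] gives a differential $d_s$ on $H$ and mutually inverse homotopy equivalences $i_s,p_s$ between $(H,d_s)$ and $(Y,\bar\partial_s)$. All are holomorphic in $s$, and
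$$1-ip=\bar\partial G+G\bar\partial,\qquad G^2=0,\qquad pG=0 .$$

The cohomology of $(Y,\bar\partial_s)$ is $H^*(f^{-1}(s),{\cal O})$. By Lemma 1.4 it has the same dimension as $H$, so $d_s=0$. This gives (a). In (b), the holomorphic function $p_se$ vanishes for general $s$, hence for all $s$. $\bullet$

On admissible forms, integration over the fibres is the trace of $\pi$ followed by integration over ${\bf P}^n$. So $f_*$ takes values in holomorphic forms on $D$, commutes with $d$, and is given by bounded functionals depending holomorphically on $s$. Identities involving $f_*$ may be checked over the smooth fibres.

**Lemma 2.3.** *All forms in this statement are relative and admissible.*

(a) *A product of total degree $2n+k$ is killed by $f_*$ if more than $k$ of its factors are among $\sigma,dz_1,\dots,dz_n$.*

(b) *Let $b$ be a closed 2-form in the class $2[\alpha]$. Then $f_*(\sigma^2b^{n-1})=0$, and $f_*b^n$ is a non-zero constant.*

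(c) *Suppose also that $b^{0,2}=0$. If $e\in A^{0,q}$ satisfies*
$$\bar\partial e=0,\qquad Ge=0,\qquad f_*\big(\sigma^q(b^{1,1})^{n-q}e\big)=0,$$
*then $e=0$. Moreover the forms $a_j=\iota_{X_j}b^{1,1}$ are $\bar\partial$-closed, and $f_*(\sigma a_jb^{n-1})$ is a non-zero constant times $dz_j$. In particular the $a_j$ give a basis of $H^1(f^{-1}(s),{\cal O})$ for every $s$.*

*Proof.* Part (a) follows from (1.1). On a smooth fibre the class of $b$ has type $(1,1)$, so $\int\phi_i\phi_jb^{n-1}=0$. Its top power is constant, and is non-zero at $t=0$. This gives (b).

Thus in (c) the Dolbeault class of $b^{1,1}$ on a smooth fibre is that of a non-degenerate constant form. It pairs $H^{q,0}$ perfectly with $H^{0,q}$. Hence $e$ is exact on the smooth fibres, and Lemma 2.2 (b) gives $e=0$. The statement about the $a_j$ follows from (1.1) and Lemma 1.4. $\bullet$

We now express the twistor space $Z$ of $\omega$ in this language. Let $\Delta$ be a small disc about $\zeta=0$.

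**Proposition 2.4.** *There are a diffeomorphism $\psi$, preserving $\zeta$, from a neighbourhood of $F\times\{0\}$ in $M_0\times\Delta$ to one in $Z$, and closed admissible 2-forms $\Sigma$ and $\beta=\beta(\zeta)$ on ${\cal M}$, with $\beta$ holomorphic in $\zeta$, such that:*

(1) *$\Sigma$ restricts to $\sigma_t$ on each $M_t$;*

(2) *$[\beta]=2[\alpha]$, and $\beta(0)^{0,2}=0$;*

(3) *$\psi$ is the identity at $\zeta=0$, and $\psi^*(\Omega(\zeta)\wedge d\zeta)=\Omega^0\wedge d\zeta$, where $\Omega^0=(\Sigma+\zeta\beta)|_{M_0}$.*

*Proof.* As $\pi$ is finite, ${\bf P}^n$ has a finite cover by open sets $P_i$ such that $\partial_\zeta$ lifts to a holomorphic vector field $u_i$ on $Z$ near $\pi^{-1}(\{0\}\times\bar P_i)$. Take a subordinate partition of unity $\chi_i$. For each fixed $v\in{\bf P}^n$, the field $u_v=\sum\chi_i(v)u_i$ is holomorphic near $\pi^{-1}(0,v)$. Set
$$\psi(x,\zeta)=\exp(\zeta u_v)(x)\big|_{v=w(x)} .$$

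If $g$ is a local holomorphic function on $Z$, then $g(\exp(\zeta u_v)x)$ is holomorphic in $(x,\zeta)$ and smooth in $v$. Expanding in a frame of $\pi_*{\cal O}$, and then putting $v=w(x)$, shows that $g\circ\psi$ is admissible. So $\Omega^0=\psi_\zeta^*\Omega(\zeta)$ is admissible and holomorphic in $\zeta$. The identity in (3) holds because $\psi$ is holomorphic in $\zeta$.

Write $\Omega^0=\sigma_0+\zeta\beta^0$. Since $[\sigma_0]=0$, we have $[\beta^0]=2[\alpha]$. Let $\tilde\alpha$ be a closed admissible form on ${\cal M}$ in this class. Lemma 2.1, applied to $M_0\times\Delta$, gives $\beta^0=\tilde\alpha|_{M_0}+d\eta(\zeta)$. Extend $\eta$ to ${\cal M}$ and put $\beta=\tilde\alpha+d\eta$. Likewise, by exactness of the family, $\sigma$ has a relative admissible primitive. Lift it to ${\cal M}$ and let $\Sigma$ be the differential of the lift.

Finally, $e=\beta(0)^{0,2}$ is $\bar\partial$-closed, and is exact on the smooth fibres because $\alpha$ has type $(1,1)$. It vanishes at $t=0$ because $(\Omega^0)^{n+1}=0$. Replacing $\beta$ by $\beta-dGe$ gives (2) without disturbing (3). $\bullet$

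## §3. The formal twistor family.

We look for formal series $\gamma\in A^{0,1}[[\zeta]]$ and $K\in A^{0,0}[[\zeta]]$ such that the closed form
$$\Omega=\Sigma+\zeta b+\zeta^{-1}dK\wedge dt,\qquad b=\beta+d\gamma, \tag{3.1}$$
has rank $2n$ on the *total space* ${\cal M}$. Here $\zeta$ is a parameter and $d$ acts on ${\cal M}$.

In local holomorphic coordinates $(x,t)$, completing the square gives a unique expression
$$\Omega={1\over2}\sum P_{ac}\,\vartheta^a\wedge\vartheta^c+e_2+dt\wedge e_1,\qquad \vartheta^a=dx^a+\mu^a+\nu^adt, \tag{3.2}$$
with $\mu^a$ of type $(0,1)$ and $e_q$ of type $(0,q)$. The span of the $\vartheta^a$, and the *defect* $e=e_2+dt\wedge e_1$, do not depend on the coordinates. We have $\Omega^{n+1}=0$ if and only if $e=0$.

In terms of relative components, $P=\sigma+\zeta\beta^{2,0}$ and $\mu=O(\zeta)$, while
$$e_2=\zeta\big(\beta^{0,2}+\bar\partial\gamma+\zeta\,Q(b^{1,1},b^{1,1})\big), \tag{3.3}$$
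$$e_1=\kappa-\zeta^{-1}\bar DK,\qquad \bar DK=\bar\partial K-\sum\mu^a\,\partial K/\partial x^a. \tag{3.4}$$
Here $Q$ is a constant times contraction with $P^{-1}$, and $\kappa\in A^{0,1}[[\zeta]]$ does not depend on $K$.

Since $d\Omega=0$, the form $de$ lies in the ideal generated by the $\vartheta^a$. Taking lowest order terms in $\zeta$ gives:

(3.5) *The leading coefficient of $e_2$ is $\bar\partial$-closed. If $e_2=0$, so is the leading coefficient of $e_1$.*

Let $u=\sum u_k(s)\zeta^k$ have holomorphic coefficients with values in a Banach space. Call $u$ *Gevrey* if $|u_k|\le C^{k+1}k!$ on some fixed polydisc. This class is closed under products, under differentiation and integration in $s$, and under division by $\zeta$ when that is possible. We use norms of the type introduced in [3]. For $u=\sum u_{m,k}s^m\zeta^k$, put
$$\|u\|_{r,\rho}=\sum_{m,k}|u_{m,k}|\,r^{|m|}\rho^k\,{|m|!\over(|m|+k)!} .$$

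**Lemma 3.1.** *A series is Gevrey if and only if one of these norms is finite. Furthermore*
$$\|uv\|\le\|u\|\,\|v\|,\qquad \|\zeta\,\partial_{s_j}u\|\le(\rho/r)\|u\| .$$
*A Gevrey series with $u_{0,0}=0$ has $\|u\|_{r,\rho}\to0$ as $r,\rho\to0$.*

*Proof.* The first claim follows from Cauchy's inequalities and $1\le{|m|+k\choose k}\le2^{|m|+k}$. The product estimate is the inequality ${a+a'\choose a}\le{a+k+a'+k'\choose a+k}$. The derivative estimate is checked on monomials. The last claim follows by dominated convergence. $\bullet$

So a derivative along the base is harmless if it is accompanied by a factor of $\zeta$. We shall arrange the equations so that this is always the case.

**Proposition 3.2.** *There is a Gevrey series $\gamma$ with values in $Y^1$, vanishing at $t=0$, for which $e_2=0$.*

*Proof.* We work with relative forms, so that $\Omega=\sigma+\zeta b$. Lemma 2.3 (a), (b) give
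$$f_*\Omega^{n+1}=\zeta^n\big((n+1)f_*(\sigma b^n)+\zeta f_*b^{n+1}\big).$$
For $\gamma=0$, the bracket is a closed holomorphic 2-form in $z$, convergent in $\zeta$ and zero at $t=0$. Let $c_0$ be its radial primitive. For general $\gamma$ we obtain $f_*\Omega^{n+1}=\zeta^n\,dc(\gamma)$, where
$$c(\gamma)=c_0+(n+1)f_*\Big(\sigma\gamma\sum_{j=0}^{n-1}b^j\beta^{n-1-j}\Big)+\zeta f_*\Big(\gamma\sum_{j=0}^{n}b^j\beta^{n-j}\Big).$$

Write $c(\gamma)=\sum c^j(\gamma)dz_j$, and let $a_j$ be the forms of Lemma 2.3 (c) for $\beta(0)$. We solve the equation
$$N(\gamma):=G(e_2/\zeta)+\bar\partial G\gamma+\sum c^j(\gamma)\,a_j=0. \tag{3.6}$$

We claim that $N$ is a polynomial in $\gamma$ and the $\zeta\partial_{z_j}\gamma$, whose coefficients are bounded multilinear maps of $Y^1$, holomorphic in $(s,\zeta)$. By (2.1), each $\partial_{z_j}\gamma$ comes with a factor $dz_j$. There are three places where it can occur.

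- In (3.3), the terms linear in $\partial_z\gamma$ carry the factor $\zeta$ in front of $Q$. The quadratic terms also carry $P^{-1}(dz_i,dz_j)$, which is divisible by $\zeta$ because $\{z_i,z_j\}=0$.
- In the first integral defining $c$, no $\partial_z\gamma$ survives, by Lemma 2.3 (a).
- In the second integral at most one survives, and there is a factor $\zeta$.

The derivative along ${\bf P}^n$ lost in (3.3) is restored by $G$. This proves the claim.

At $s=0$, $\zeta=0$, $\gamma=0$, the linearization of $N$ is
$$L\gamma=G\bar\partial\gamma+\bar\partial G\gamma+n(n+1)\sum_jf_*(\sigma\gamma\beta^{n-1})_j\,a_j .$$
It differs from the identity by an operator of finite rank. Suppose $L\gamma=0$. Applying $\bar\partial$ gives $\bar\partial\gamma=0$. Passing to cohomology, Lemma 2.3 (c) shows that $\gamma$ is exact and that the last sum is zero. Then $\gamma=\bar\partial G\gamma=0$. Thus $L$ is invertible.

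Also $N(0)$ vanishes at $t=0$. Take $\rho=r^2$ with $r$ small. By Lemma 3.1, the map $\gamma\mapsto\gamma-L^{-1}N(\gamma)$ is a contraction of a small ball in the space of series vanishing at $t=0$. This solves (3.6).

Applying $G\bar\partial$ to (3.6) gives $Ge_2=0$. Passing to cohomology then gives $c(\gamma)=0$, so that $f_*\Omega^{n+1}=0$.

It remains to deduce that $e_2=0$. Its coefficient of $\zeta$ is $\bar\partial\gamma(0)$, which is exact and killed by $G$, hence zero. In particular $b(0)^{0,2}=0$. Suppose that $e_2=\zeta^k\varepsilon+\cdots$ with $k\ge2$.

The form $\Omega'=\Omega-e_2$ satisfies $(\Omega')^{n+1}=0$. Its components of types $(2,0)$, $(1,1)$, $(0,2)$ are
$$\sigma+O(\zeta),\qquad \zeta\,b(0)^{1,1}+O(\zeta^2),\qquad O(\zeta^2).$$
Expand $(\Omega'+e_2)^{n+1}$, keeping only the terms of antiholomorphic degree $n$. A term with $j\ge1$ factors $e_2$ and $l$ factors $(\Omega')^{0,2}$ has order at least $n+j(k-2)$ in $\zeta$. Its coefficient of that order contains $\sigma^{j+l+1}$, and so is killed by $f_*$ unless $j=1$ and $l=0$.

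The coefficient of $\zeta^{n+k-2}$ in $f_*\Omega^{n+1}$ is therefore a non-zero multiple of $f_*(\sigma^2(b(0)^{1,1})^{n-2}\varepsilon)$, which must vanish. By (3.5) and Lemma 2.3 (c), $\varepsilon=0$. $\bullet$

**Proposition 3.3.** *There is a Gevrey series $K$ for which $e_1=0$ as well. Its constant term $K_0$ is a holomorphic function of $s$.*

*Proof.* The series $b$, $\kappa$ and $\mu/\zeta$ are Gevrey, with one derivative fewer than $\gamma$. In this proof we therefore replace $\ell$ by $\ell-1$.

Put $\tilde\Omega=\Sigma+\zeta b$. As $e_2=0$,
$$\tilde\Omega^{n+1}=(n+1)\,dt\wedge\kappa\wedge\tilde\Omega^n .$$
Modulo $dt$, each unit of antiholomorphic degree in $\tilde\Omega$ carries a factor $\zeta$. Hence the closed 2-form $f_*\tilde\Omega^{n+1}$ on $D$ is divisible by $\zeta^{n-1}dt$. Integrating in $z$, we can write
$$f_*\tilde\Omega^{n+1}=(n+1)\zeta^{n-1}dt\wedge d\Lambda$$
for a scalar Gevrey series $\Lambda$. Since $\sigma$ vanishes on the fibres, the form (3.1) satisfies
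$$f_*\Omega^{n+1}=(n+1)\zeta^{n-1}dt\wedge d\big(\Lambda-f_*(Kb^n)\big). \tag{3.7}$$

Regard functions of $s$ as admissible functions, and consider the linear equation in $Y^0$
$$G\bar DK+f_*(Kb^n)=\zeta G\kappa+\Lambda. \tag{3.8}$$
At $s=0$, $\zeta=0$, the operator on the left is the identity plus an operator of finite rank. An element of its kernel is $\bar\partial$-closed, hence constant by Lemma 1.4, hence zero by Lemma 2.3 (b). So this operator is invertible.

As $\mu=O(\zeta)$, derivatives along the base occur only through $\zeta\partial_zK$. By Lemma 3.1, a Neumann series solves (3.8).

Applying $G\bar\partial$ splits (3.8) into
$$G(\bar DK-\zeta\kappa)=0,\qquad f_*(Kb^n)=\Lambda .$$
At $\zeta=0$ the first equation gives $\bar\partial K_0=0$, so $K_0$ is a function of $s$. Thus $e_1$ is a power series with $Ge_1=0$. By (3.7),
$$0=f_*\Omega^{n+1}=(n+1)\,dt\wedge f_*(e_1\tilde\Omega^n).$$

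If $e_1=\zeta^k\varepsilon+\cdots$, then the coefficient of $\zeta^{k+n-1}$, together with Lemma 2.3 (a), gives $f_*(\sigma(b(0)^{1,1})^{n-1}\varepsilon)=0$. By (3.5) and Lemma 2.3 (c), $\varepsilon=0$. $\bullet$

## §4. Hyperkähler metrics.

We make no claim that $\gamma$ and $K$ converge, and instead truncate them. If $|u_k|\le C^{k+1}k!$, put
$$\hat u=\sum_k\chi(10Ck|\zeta|)\,u_k\zeta^k,$$
where $\chi$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\hat\Omega$ be given by (3.1) with $\hat\gamma,\hat K$ in place of $\gamma,K$, and let $\hat e$ be its defect. Since $\gamma$ vanishes at $t=0$, we have $\hat\Omega|_{M_0}=\Omega^0$ exactly.

**Lemma 4.1.** *For some $c>0$, the forms $\hat e$ and $\partial_{\bar\zeta}\hat\Omega$ are $O(e^{-c/|\zeta|})$, together with their derivatives of order at most $10$ in all variables.*

*Proof.* The $k$-th term of $\hat u$ is bounded by $C(Ck|\zeta|)^k$, and it is non-zero only where $Ck|\zeta|\le1/5$. Summing, $\hat u$ is smooth in $\zeta$, including at $\zeta=0$, and
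$$\Big|\hat u-\sum_{k<N}u_k\zeta^k\Big|\le C_1^{N+1}N!\,|\zeta|^N\quad\hbox{for all }N. \tag{4.1}$$
Only terms with $k\ge1/(10C|\zeta|)$ contribute to $\partial_{\bar\zeta}\hat u$, so this derivative is exponentially small.

Estimates of the form (4.1) hold for holomorphic functions, and are preserved by sums and products. Now $\zeta\hat e$ is a polynomial in $\hat\gamma$, $\hat K$ and their first derivatives along ${\cal M}$, with coefficients holomorphic in $\zeta$. Its formal series is zero by §3. So $|\zeta\hat e|\le C_2^{N+1}N!|\zeta|^N$ for all $N$. Minimizing over $N$ gives the bound in $C^0$.

The forms $\zeta\hat e$ and $\zeta\partial_{\bar\zeta}\hat\Omega$ are bounded in $C^{\ell-2}$. The bounds on derivatives follow by interpolation, with a smaller $c$. $\bullet$

We take $t$ real in what follows. The argument is the same, with uniform constants, along any ray in the $t$-plane.

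**Proposition 4.2.** *There is a neighbourhood $U$ of $F$ in $M_0$ with the following property. For small $t$ there are embeddings $\Phi_t:U\times\Delta^*\to M_0\times\Delta^*$, preserving $\zeta$, such that:*

(1) *the 3-form $\Xi_t=\Phi_t^*(\Omega^0\wedge d\zeta)$ extends to a $C^5$ form on $U\times\Delta$;*

(2) *along $\zeta=0$ it equals $j_t^*\sigma_t\wedge d\zeta$;*

(3) *$\Xi_t\to\Omega^0\wedge d\zeta$ in $C^5$ as $t\to0$;*

(4) *$\Phi_0$ is the inclusion, and $\Phi_t$ is $C^{10}$ jointly in all variables.*

*Proof.* Decompose $\hat\Omega$ as in (3.2). As $\mu=O(\zeta)$, there is a unique *real* vector field $V$ on ${\cal M}\times\Delta^*$ with
$$dt(V)=1,\qquad d\zeta(V)=0,\qquad\vartheta^a(V)=0 .$$

We have $\nu=\zeta^{-1}X+O(1)$, where $X$ is, up to sign, the relative Hamiltonian field of $K_0$. Hence $V=O(1/|\zeta|)$ and $\mu(V)=O(1)$, which gives
$$dx(V)=-\zeta^{-1}X+O(1).$$
Since $K_0$ is a function of $s$, we have $dz(X)=0$. Therefore $dz(V)=O(1)$. As $f$ is proper, the flow $\varphi_u$ of $V$ exists on a fixed neighbourhood of $F$, for $u$ in an interval independent of $\zeta$.

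The derivatives of $V$ along ${\cal M}$ are $O(1/|\zeta|)$. Those involving $\zeta$ are bounded by powers of $1/|\zeta|$. Since $\zeta$ is only a parameter of the flow, Gronwall's inequality bounds the derivatives of $\varphi_u$ of order at most $6$, in all variables, by
$$C|\zeta|^{-N}e^{C|u|/|\zeta|}. \tag{4.2}$$

Let $\hat\Xi=\hat\Omega\wedge d\zeta$, regarded as a form on ${\cal M}\times\Delta^*$. Then
$$\iota_V\hat\Xi=\iota_V\hat e\wedge d\zeta,\qquad d\hat\Xi=d\bar\zeta\wedge\partial_{\bar\zeta}\hat\Omega\wedge d\zeta .$$
By Lemma 4.1 and Cartan's formula, the Lie derivative ${\cal L}_V\hat\Xi$ is exponentially small. Integrating along the flow and using (4.2), we find that $\varphi_{-t}^*\hat\Xi-\hat\Xi$ and its first five derivatives are bounded by
$$C'|t|\,|\zeta|^{-N'}e^{(C'|t|-c)/|\zeta|}. \tag{4.3}$$

Take $|t|<c/(2C')$ and set $\Phi_t=\varphi_{-t}\circ j_t$. The form $\hat\Xi$ restricts on $M_0\times\Delta^*$ to $\Omega^0\wedge d\zeta$. On $M_t\times\Delta^*$ it restricts to
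$$(\sigma_t+\zeta\beta+\zeta\,d\hat\gamma)\wedge d\zeta,$$
which has no pole. So (4.3) gives (1), (2) and (3). Part (4) is clear. $\bullet$

Although $\Xi_t$ extends across $\zeta=0$, the map $\Phi_t$ in general does not. This is how the central fibre is able to change.

**Theorem 4.3.** *Let ${\cal M}$ be an exact family of Lagrangian fibrations, and let $\alpha$ be a closed real $(1,1)$-form on ${\cal M}$. Suppose a neighbourhood of $F$ in $M_0$ carries a form $\omega\in[\alpha]$ which is hyperkähler for $\sigma_0$. Then there is a ball $B$ about $0\in{\bf C}^n$ such that, for all small $t$, the manifold $f^{-1}(B\times\{t\})$ carries a form $\omega_t\in[\alpha]$ which is hyperkähler for $\sigma_t$. Moreover $j_t^*\omega_t\to\omega$ uniformly near $F$ as $t\to0$.*

*Proof.* Let $\chi(|\zeta|)$ be a cut-off function, equal to $1$ near $\zeta=0$ and supported in a small disc $\Delta'\subset\Delta$. Let $U'$ be a sufficiently small neighbourhood of $F$ in $M_0$. Define $\Theta_t:U'\times{\bf C}^*\to Z$ as follows. Over $\Delta'\setminus\{0\}$ put
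$$\Theta_t=\psi\circ\Phi_{\chi t}\circ\psi^{-1}.$$
Over the rest of the closed unit disc let $\Theta_t$ be the identity. Extend it to $|\zeta|\ge1$ so that it commutes with $\tau$.

Pull back the complex structure and the relative symplectic form of $Z$ by $\Theta_t$. Near $\zeta=0$, in the chart $\psi$, the new $(0,1)$-vectors are the kernel of $\Xi_t$. By Proposition 4.2 this kernel has constant rank on all of $U\times\Delta$, and defines a $C^5$ almost complex structure there. By symmetry the same is true at $\infty$.

We obtain a structure $J_t$ on $U'\times{\bf P}^1$ whose Nijenhuis tensor vanishes on a dense set, and hence everywhere. So $J_t$ is a complex structure, by the Newlander–Nirenberg theorem with finite differentiability [20]. By continuity, the projection to ${\bf P}^1$ is holomorphic, $\tau$ is antiholomorphic, and the ${\cal O}(2)$-valued relative symplectic form is holomorphic and compatible with $\tau$. The map $j_t$ identifies the fibre over $0$ with an open subset of $(M_t,\sigma_t)$. As $t\to0$, these data converge in $C^5$ to those of $Z$.

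For $t=0$, the real sections $\{x\}\times{\bf P}^1$ have normal bundle ${\cal O}(1)^{2n}$. So the linearized Cauchy–Riemann operator on $\tau$-invariant sections is surjective. Evaluation at $\zeta=0$ maps its kernel isomorphically onto $T_xU'$.

Fix a neighbourhood $U''$ of $F$ with compact closure in $U'$. For small $t$ and $x\in U''$, the implicit function theorem gives a unique nearby real $J_t$-holomorphic section through $(x,0)$. These sections, with their first derivatives in $x$, converge to the original ones as $t\to0$. Their normal bundles $N$ are still ${\cal O}(1)^{2n}$, because the degree is unchanged and $H^0(N(-2))=0$ is an open condition.

The twistor theorem recalled in §1 now gives a hyperkähler structure on $U''$, with holomorphic form $j_t^*\sigma_t$. Its Kähler form converges uniformly to $\omega$, so the metric is positive definite for small $t$.

For $\zeta\in{\bf C}^*$, evaluation at $\zeta$ followed by $\Theta_t$ is homotopic to the inclusion. So the class of $\Omega(\zeta)$ is unchanged, and the Kähler class is $[\alpha]$. Finally, $j_t(U'')$ contains $f^{-1}(B\times\{t\})$ for a fixed small ball $B$. $\bullet$

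**Remark 4.4.** One may start from any fibre of a Hitchin system of coprime rank and degree, the nilpotent cone included. One may also start from any fibre of a projective Lagrangian fibration of a compact hyperkähler manifold over a smooth base. The deformation need only be defined near that fibre.

## §5. Local models for singular fibres.

Theorem 4.3 answers Question 1.2 for germs which can be rescaled to one with a known metric.

**Corollary 5.1.** *Let $(M,\sigma)$ be a Lagrangian fibration, with a class $a\in H^2(M,{\bf R})$, and let ${\cal M},\alpha$ satisfy the hypotheses of Theorem 4.3. Suppose that for small $t>0$ there are open embeddings $\iota_t:M_t\to M$, taking central fibre onto central fibre, with*
$$\iota_t^*\sigma=t^k\sigma_t,\qquad\iota_t^*a=[\alpha]$$
*for a fixed $k>0$. Then for all small $\epsilon>0$, a neighbourhood of the central fibre of $M$ carries a form in the class $\epsilon a$ which is hyperkähler for $\sigma$.*

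*Proof.* Put $\epsilon=t^k$, and transport $\epsilon\omega_t$ by $\iota_t$. $\bullet$

Let $S$ be a minimal elliptic surface over a disc, with a section and a holomorphic symplectic form. Its Hilbert scheme $S^{[n]}$ is symplectic [1], and is a Lagrangian fibration over the $n$-th symmetric power of the disc.

**Theorem 5.2.** *Suppose the central fibre of $S$ has type $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$ or $II^*$. For each $n$ there is a class $a$ such that, for all small $\epsilon>0$, a neighbourhood of the fibre of $S^{[n]}$ over $n\cdot0$ carries a hyperkähler metric with the given symplectic form and with Kähler class $\epsilon a$.*

*Proof.* Shrink the disc and take a minimal Weierstrass equation $y^2=x^3+g_2(u)x+g_3(u)$. Choose the coordinate $u$ so that the symplectic form is $du\wedge dx/y$. The discriminant vanishes to order $m=2,3,4,6,8,9,10$ respectively, and ${\rm ord}\,g_2\ge m/3$, ${\rm ord}\,g_3\ge m/2$.

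The equations with coefficients
$$t^{-4m}g_2(t^{12}u),\qquad t^{-6m}g_3(t^{12}u)$$
form a family which is holomorphic at $t=0$. Its central member is
$$y^2=x^3+c_2u^{m/3}x+c_3u^{m/2}, \tag{5.1}$$
where a term with non-integral exponent is absent.

The Kodaira type is independent of $t$. So the rational double points form a locally trivial family, and have a projective simultaneous resolution $\{S_t\}$. For $t\ne0$, the map $(u,x,y)\mapsto(t^{12}u,t^{2m}x,t^{3m}y)$ embeds $S_t$ in $S$ and multiplies the symplectic form by $t^{12-m}$.

Let $M_t=S_t^{[n]}$. The group $H_2(S_t)$ is generated by the components of the singular fibre, so the symplectic form of $S_t$ is exact. The class of $\sigma_t$ is the image of its class under $H^2(S_t)\to H^2(S_t^{[n]})$. Thus the family is exact.

To find a metric on $M_0$, we embed the germ of $S_0$ in a K3 surface. Let $h$ be a polynomial with simple roots and $h(0)=1$, and modify (5.1) as follows.

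- If $m=6$, take $\deg h=3$ and replace $u$ by $uh$.
- If $m=3$ or $9$, take $\deg h=8-m/3$ and multiply $c_2$ by $h$.
- Otherwise, take $\deg h=12-m/2$ and multiply $c_3$ by $h$.

In each case the minimal resolution is a projective K3 surface $\bar S$.

Near $u=0$, rescaling $x$ and $y$ by roots of $h$ restores (5.1), with symplectic form $g(u)\,du\wedge dx/y$ and $g(0)=1$. Put $\lambda=m/12<1$, and define a coordinate $v$ by
$$v^{1-\lambda}=(1-\lambda)\int_0^ug(u)u^{-\lambda}du .$$
Rescaling $x,y$ by $(u/v)^{2\lambda},(u/v)^{3\lambda}$ identifies this germ of $\bar S$ symplectically with that of $S_0$.

By [24] and [1], a positive multiple of any ample class on $\bar S^{[n]}$ contains a form which is hyperkähler for $\sigma_0$. This class is a combination of the Hilbert–Chow divisor and a class from $\bar S$. On $S_0$, the latter is a combination of the section and the exceptional curves. All these divisors extend over the family and correspond under the embeddings. They supply $\alpha$ and $a$, and Corollary 5.1 applies. $\bullet$

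The second application uses the description of smooth Lagrangian fibrations by prepotentials [9]. Let $d\in\{2,3,4,6\}$, and let $E$ be an elliptic curve with an action of the group $\mu_d$ fixing the origin. Put $A=E^n$ and $W=\mu_d^n\rtimes{\mathfrak S}_n$.

Let ${\cal F}$ be *any* $W$-invariant germ of a holomorphic function on $H^{1,0}(A)$ vanishing to order at least three at $0$. The principal polarization identifies $H^1(A,{\bf C})$ with $T^*H^{1,0}(A)$. So the graph of $d{\cal F}$ is a Lagrangian germ $L\subset H^1(A,{\bf C})$. Elements of $H_1(A,{\bf Z})$ are linear functions on this space, and their differentials form a lattice in $T^*L$. The quotient $X_{\cal F}$ is a principally polarized smooth Lagrangian fibration, on which $W$ acts symplectically.

**Theorem 5.3.** *The space $X_{\cal F}/W$ has a projective symplectic resolution $M$, which is a Lagrangian fibration over a neighbourhood of $0$ in $H^{1,0}(A)/W\cong{\bf C}^n$. There is a class $a$ such that, for all small $\epsilon>0$, a neighbourhood of its central fibre carries a hyperkähler metric with the given symplectic form and with Kähler class $\epsilon a$.**Proof.* The functions ${\cal F}_t(z)=t^{-2}{\cal F}(tz)$ define a family $X_t$ with $X_0=({\bf C}\times E)^n$. For $t\ne0$, the dilation $z\mapsto tz$ embeds $X_t$ equivariantly in $X_{\cal F}$, and multiplies the symplectic form by $t$.

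The minimal resolution $S_0$ of $({\bf C}\times E)/\mu_d$ is a surface of the form (5.1). The natural map $\varrho:S_0^{[n]}\to X_0/W$ is a projective symplectic resolution. As $X_0/W$ is ${\bf Q}$-factorial, this resolution is ${\rm Proj}\bigoplus_k\varrho_*{\cal O}(-kR)$ for some effective exceptional divisor $R$.

Each component of $R$ lies over a stratum of codimension two, and corresponds to exceptional curves of the transversal rational double point. By Cartan's linearization lemma, the family $X_t/W$ is locally trivial. The same orders of vanishing therefore define a graded algebra on its total space which is locally a product. Its Proj is a projective simultaneous symplectic resolution $\{M_t\}$. The construction is compatible with the dilations, and so defines $M$. The fibres over the base are connected, and have dimension $n$ by semicontinuity.

The manifold $X_t$ retracts onto a Lagrangian fibre, so its symplectic class vanishes. The class of $\sigma_t$ is pulled back from $X_t/W$, so the family is exact.

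Take the metric on $M_0$ found in the previous proof. Its class is a combination of exceptional divisors and the principal polarization. These extend over the family, and Corollary 5.1 applies. $\bullet$

**Remark 5.4.** The functions $g_2$, $g_3$ and ${\cal F}$ may have natural boundaries, so these germs need not come from any algebraic integrable system. Both theorems rescale a fixed germ to a homogeneous one. This is not possible for fibres with infinite unipotent monodromy, such as $I_k$. There Theorem 4.3 still applies to small deformations of a germ with a known metric, but Question 1.2 remains open in general.

## Bibliography.

[1] Beauville, A., "Variétés kählériennes dont la première classe de Chern est nulle," *J. Differential Geom.* **18** (1983).

[2] Blum, H., and Liu, Y., "Valuative independence for Calabi–Yau varieties," arXiv:2604.27890.

[3] Boutet de Monvel, L., and Krée, P., "Pseudo-differential operators and Gevrey classes," *Ann. Inst. Fourier* **17** (1967).

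[4] Chen, G., Viaclovsky, J., and Zhang, R., "Collapsing Ricci-flat metrics on elliptic K3 surfaces," *Comm. Anal. Geom.* **28** (2020).

[5] Crainic, M., "On the perturbation lemma, and deformations," arXiv:math/0403266.

[6] Donagi, R., Ein, L., and Lazarsfeld, R., "A non-linear deformation of the Hitchin dynamical system," arXiv:alg-geom/9504017.

[7] Feix, B., "Hyperkähler metrics on cotangent bundles," *J. Reine Angew. Math.* **532** (2001).

[8] Fredrickson, L., and Zimet, M., "Hyper-Kähler manifolds from Riemann–Hilbert problems I: Ooguri–Vafa-like model geometries," arXiv:2501.01675.

[9] Freed, D., "Special Kähler manifolds," *Comm. Math. Phys.* **203** (1999).

[10] Gaiotto, D., Moore, G., and Neitzke, A., "Four-dimensional wall-crossing via three-dimensional field theory," *Comm. Math. Phys.* **299** (2010).

[11] Gross, M., Tosatti, V., and Zhang, Y., "Collapsing of abelian fibered Calabi–Yau manifolds," *Duke Math. J.* **162** (2013).

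[12] Gross, M., and Wilson, P.M.H., "Large complex structure limits of K3 surfaces," *J. Differential Geom.* **55** (2000).

[13] Hitchin, N., "The self-duality equations on a Riemann surface," *Proc. London Math. Soc.* **55** (1987).

[14] Hitchin, N., "Deformations of holomorphic Poisson manifolds," *Mosc. Math. J.* **12** (2012).

[15] Hitchin, N., Karlhede, A., Lindström, U., and Roček, M., "Hyperkähler metrics and supersymmetry," *Comm. Math. Phys.* **108** (1987).

[16] Kaledin, D., "Hyperkähler structures on total spaces of holomorphic cotangent bundles," arXiv:alg-geom/9710026.

[17] Kaledin, D., and Verbitsky, M., "Period map for non-compact holomorphically symplectic manifolds," *Geom. Funct. Anal.* **12** (2002).

[18] Li, Y., "Valuative independence and metric SYZ conjecture," arXiv:2605.00516.

[19] Matsushita, D., "Higher direct images of dualizing sheaves of Lagrangian fibrations," *Amer. J. Math.* **127** (2005).

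[20] Nijenhuis, A., and Woolf, W., "Some integration problems in almost-complex and complex manifolds," *Ann. of Math.* **77** (1963).

[21] Ooguri, H., and Vafa, C., "Summing up Dirichlet instantons," *Phys. Rev. Lett.* **77** (1996).

[22] Takegoshi, K., "Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper Kähler morphisms," *Math. Ann.* **303** (1995).

[23] Tosatti, V., and Zhang, Y., "Collapsing hyperkähler manifolds," *Ann. Sci. Éc. Norm. Supér.* **53** (2020).

[24] Yau, S.-T., "On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I," *Comm. Pure Appl. Math.* **31** (1978).
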